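# Every Lie groupoid is the spectrum of its Dirac bialgebroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kališnik reconstructed action Lie groupoids from locally convex bialgebroids of Dirac distributions. We extend the reconstruction to all Lie groupoids, including non-Hausdorff ones, and show that the resulting functor is fully faithful. We also prove an automatic continuity theorem and determine exactly when the antipode is continuous, a question Kališnik left open.

## 1. Introduction

The problem is to find a Gelfand–Naimark type reconstruction theorem for Lie groupoids. The best previous results known to me are the following.

- Mrčun [M] proved a duality between étale Lie groupoids and locally grouplike Hopf algebroids. Kališnik and Mrčun [KM1] extended the method to semidirect products of étale groupoids with bundles of Lie groups.
- In [KM2] they attached a bialgebra to every Lie groupoid. Their construction recovers the Lie algebroid and the sheaf of germs of bisections.
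- Kališnik [K, Theorem 5.7] reconstructed every action groupoid $M\rtimes\Lambda$ from a bialgebroid $\mathrm{Dirac}(M\rtimes\Lambda)$ of transversal distributions with its strong topology. He left open whether its antipode is continuous [K, Remark 5.4].

In other settings, Schmeding and Wockel [SW] recover a Lie groupoid as a quotient of its bisection action groupoid, when the base is compact and every arrow lies on a global bisection. Aretz and Blohmann [AB] prove functoriality of bornological convolution algebras.

We prove four results, stated precisely in Section 2.

- **Theorem A.** Every Lie groupoid is the spectrum of its Dirac bialgebroid. A topology much weaker than the strong one suffices.
- **Theorem B.** The continuous morphisms of these bialgebroids are exactly the proper comorphisms of Lie groupoids.
- **Theorem C.** Over a fixed base of positive dimension, and for Hausdorff second countable targets, continuity of a morphism follows from the preservation of one subspace per base point.
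- **Theorem D.** An exact criterion for continuity of the antipode. The answer to Kališnik's question is negative in general.

The argument of [K] uses two special facts: exactly one constant bisection passes through each arrow, and global smooth functions determine the smooth structure. In general neither is available. We use closed fibres instead of germs, and we build charts from one-parameter groups. The main step in the non-Hausdorff case is Proposition 2. We do not give an intrinsic description of the image of the functor.

## 2. Definitions and results

### 2.1. Bisections

Let $G\rightrightarrows M$ be a finite-dimensional Lie groupoid. The base $M$ is Hausdorff and second countable; $G$ need be neither. Manifolds have constant dimension. The product $gh$ is defined when $s(g)=t(h)$.

The fibres $G^x=t^{-1}(x)$ are Hausdorff. Indeed, the diagonal of $G^x\times G^x$ is the preimage of the closed point $1_x$ under $(g,h)\mapsto gh^{-1}$, a map defined on the closed set $\{s(g)=s(h)\}$.

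A *section* is a map $\sigma:V\to G$, with $V\subset M$ open and $t\sigma=\mathrm{id}$. Put $\bar\sigma=s\sigma$ and $(\sigma\tau)(x)=\sigma(x)\tau(\bar\sigma(x))$. A *bisection* is a smooth section for which $\bar\sigma$ is an open embedding. A *one-parameter group* is a family of sections $\beta_r:M\to G$, $r\in\mathbb R$, with $\beta_0=1$ and $\beta_{r+r'}=\beta_r\beta_{r'}$. It is a *flow* if it is smooth in $(r,x)$.

Let $\mathcal B$ be a set of bisections containing $1$ and closed under products, inverses and restrictions. Call it *rich* if:

- every arrow lies on a member of $\mathcal B$;
- for every $x$, the velocities $\partial_r\beta_r(x)|_{r=0}$ of flows contained in $\mathcal B$ span $T_{1_x}G^x$.

The set of all bisections is rich, because compactly supported sections of the Lie algebroid generate flows. The restrictions of the constant bisections of an action groupoid also form a rich family.

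Given $g\in G$, choose $\sigma\in\mathcal B$ through $g$, and flows $\beta^1,\dots,\beta^k$ in $\mathcal B$ whose velocities at $s(g)$ form a basis. By the inverse function theorem,
$$(x,w)\longmapsto \gamma_w(x):=(\sigma\beta^1_{w_1}\cdots\beta^k_{w_k})(x) \tag{1}$$
restricts to a diffeomorphism from a product of balls $V\times W$ onto a neighbourhood of $g$. We call this chart a *box*. Its constant sections $\gamma_w$ belong to $\mathcal B$.

### 2.2. The bialgebroid

Let $R=C_c^\infty(M)$, with complex values. For a bisection $\sigma$ and $f\in C_c^\infty(\operatorname{dom}\sigma)$, let $f\delta_\sigma$ be the function on $G$ equal to $f(x)$ at $\sigma(x)$ and to $0$ elsewhere. For a rich family $\mathcal B$ put
$$A=D(G,\mathcal B)=\operatorname{span}\{f\delta_\sigma:\sigma\in\mathcal B\}.$$
We write $D(G)$ when $\mathcal B$ consists of all bisections.

The restriction $a_x$ of $a\in A$ to $G^x$ has finite support. We view it as an element of $\mathbb C[G^x]$ and write $\langle a_x,F\rangle=\sum_{g\in G^x}a(g)F(g)$. Define
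$$(ab)(g)=\sum_{g_1g_2=g}a(g_1)b(g_2),\qquad \epsilon(a)(x)=\langle a_x,1\rangle,\qquad (Sa)(g)=a(g^{-1}).$$
Then $(f\delta_\sigma)(f'\delta_\tau)=f\,(f'\circ\bar\sigma)\,\delta_{\sigma\tau}$ and $S(f\delta_\sigma)=(f\circ\bar\sigma^{-1})\delta_{\sigma^{-1}}$. We identify $R$ with $R\delta_1\subset A$.

Let $A\boxtimes A$ be the image of the tensor product $A\otimes_RA$ of left modules in $\prod_x\mathbb C[G^x]\otimes\mathbb C[G^x]$. Define $\Delta:A\to A\boxtimes A$ fibrewise by $\delta_g\mapsto\delta_g\otimes\delta_g$. Thus $\Delta(f\delta_\sigma)=f\delta_\sigma\otimes\chi\delta_\sigma$ for a cutoff $\chi$ with $\chi f=f$. The bialgebroid and antipode identities of [M, K] hold with $\boxtimes$ in place of $\otimes_R$, since they reduce to identities for the basis vectors $\delta_g$.

For constant bisections of $M\rtimes\Lambda$ we have $A=\bigoplus_\Lambda R$. Then $A\boxtimes A=A\otimes_RA$, and $A$ is exactly Kališnik's bialgebroid.

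In general the quotient $\boxtimes$ is necessary. Take the trivial group bundle $\mathbb R\times\mathbb R$. Let $\kappa(x)=e^{-1/x}$ for $x>0$ and $\kappa(x)=0$ otherwise, and put $\kappa'(x)=\kappa(-x)$. Suppressing a cutoff,
$$\delta_{\kappa+\kappa'}+\delta_0=\delta_\kappa+\delta_{\kappa'}.$$
The ultralimits $\lambda_\pm(a)=\lim_n a(\pm1/n,\kappa(1/n))$ satisfy $\lambda_\pm(fa)=f(0)\lambda_\pm(a)$. The functional $\lambda_+\otimes\lambda_-$ on $A\otimes_RA$ takes the values $1$ and $0$ on the would-be coproducts of the two sides.

### 2.3. Topologies

Let $L$ be a compact subset of a chart $U\subset G$. Let $D_L\subset A$ be spanned by the generators $f\delta_\sigma$ with $\sigma(\operatorname{supp}f)\subset L$. For $a\in D_L$ and $F\in C^\infty(U)$, the function $a(F):x\mapsto\langle a_x,F\rangle$ lies in $R$. Give $D_L$ the seminorms
$$\|a\|_{K,m,B}=\sup_{F\in B}\|a(F)\|_{C^m(K)}, \tag{2}$$
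where $K\subset M$ is compact and $B\subset C^\infty(U)$ is bounded. Here $\|\cdot\|_{C^m(K)}$ is the supremum over $K$ of the norm of the $m$-jet.

A locally convex topology on $A$ is *admissible* if:

- **(T1)** $a\mapsto\langle a_x,F\rangle$ is continuous for all $x\in M$ and $F\in C^\infty(G^x)$;
- **(T2)** all inclusions $D_L\to A$ are continuous.

Admissible topologies are Hausdorff. The *weak* topology is generated by the functionals in (T1). It satisfies (T2), since smooth functions on $U\cap G^x$ extend to $U$. Hence the finest locally convex topology satisfying (T2), called the *inductive* topology, is also admissible.

If $G$ is Hausdorff and second countable, $A$ embeds in $\mathcal E'_t(G)=\operatorname{Hom}_R(C^\infty(G),R)$, where $R$ has its LF topology. Uniform convergence on bounded sets gives the *strong* topology of [K]. It is admissible, by extension from $G^x$ and restriction to $U$. Whenever we mention the strong topology, these hypotheses on $G$ are understood.

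As in [K], $\epsilon$ and $\Delta$ are strongly continuous, because $\epsilon(a)=a(1)$ and $(\Delta a)(F\otimes F')=a(FF')$. The product is separately continuous [LMV]. The same holds for the weak topology, with the corresponding pointwise topologies on $R$ and $A\boxtimes A$.

### 2.4. The spectrum

Fix an admissible topology on $A$. The following construction uses only $R\subset A$, the product, $\Delta$, $\epsilon$ and the topology.

The manifold $M$ is the space of characters of $R$. Put
$$\mathfrak m_x=\{f\in R:f(x)=0\},\qquad A(x)=A/\overline{\mathfrak m_xA},$$
and write $[a]_x$ for the class of $a$. By Proposition 1 below, $A\boxtimes A$ is the image of $A\otimes_RA$ in $\prod_xA(x)\otimes A(x)$, and each $A(x)$ is a coalgebra. Set
$$\operatorname{Sp}(A)=\bigsqcup_{x\in M}\{\xi\in A(x):\Delta\xi=\xi\otimes\xi,\ \epsilon(\xi)=1\}.$$
The target of $\xi=[a]_x$ is $x$. Its source is the point $y$ with $\epsilon(af)(x)=f(y)$ for all $f\in R$. The product is $[a]_x[b]_y=[ab]_x$.

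A section of $\operatorname{Sp}(A)$ is *regular* if it is locally of the form $x\mapsto[a]_x$. A one-parameter group is *regular* if its members are regular and $r\mapsto\lambda(\beta_r(x))$ is continuous for all $x$ and all $\lambda\in A(x)'$. A *plot* is a map of the form (1) built from a regular section and finitely many regular one-parameter groups.

Declare a subset of $\operatorname{Sp}(A)$ open if its preimage under every plot is open. Declare a function on an open set smooth if its composite with every plot is smooth.

**Theorem A.** *For every Lie groupoid $G$, every rich family $\mathcal B$ and every admissible topology on $A=D(G,\mathcal B)$, these rules make $\operatorname{Sp}(A)$ a Lie groupoid, and $g\mapsto\delta_g$ is an isomorphism of Lie groupoids $G\to\operatorname{Sp}(A)$.*

For the strong topology, Proposition 1(b) identifies the smooth functions on $\operatorname{Sp}(A)$ with the dual algebra of $A$. So [K, Theorem 5.7] is the case of action groupoids, constant bisections and the strong topology.

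### 2.5. Morphisms and the antipode

Let $H\rightrightarrows N$ be another Lie groupoid, $A'=D(H,\mathcal B')$ and $R'=C_c^\infty(N)$. A *morphism* $\Phi:A\to A'$ is an algebra homomorphism such that:

- $\Phi(R)\subset R'$ and $\Phi(R)R'=R'$;
- $\Phi\otimes\Phi$ descends to $\boxtimes$ (this is automatic for continuous $\Phi$, see Section 6);
- $\Phi$ commutes with $\Delta$ and $\epsilon$.

A *comorphism* from $G$ to $H$ [Z, HM] consists of smooth maps $p:N\to M$ and $\phi:N\times_{p,t}G\to H$ with
$$t\phi(y,g)=y,\qquad p(s\phi(y,g))=s(g),\qquad \phi(y,gg')=\phi(y,g)\,\phi(s\phi(y,g),g'), \tag{3}$$
and $\phi(y,1_{p(y)})=1_y$. It is *proper* if $p$ is proper. For $p=\mathrm{id}$ it is a smooth functor over the identity. For unit groupoids it is a map $N\to M$, as in Gelfand duality. Put
$$(\phi_*a)_y=\sum_{g\in G^{p(y)}}a(g)\,\delta_{\phi(y,g)}.$$

**Theorem B.**

1. *For any rich families and admissible topologies, every continuous morphism $A\to A'$ is $\phi_*$ for a unique proper comorphism.*
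2. *Every proper comorphism induces a morphism $\phi_*:D(G)\to D(H)$. It is continuous if both topologies are weak, both inductive, or both strong.*

*Thus $D$ is fully faithful in each of these three cases. Topological isomorphisms $D(G)\to D(H)$ correspond bijectively to isomorphisms of Lie groupoids.*

**Theorem C.** *Let $G,H$ be Lie groupoids over $M$, with $\dim M>0$ and $H$ Hausdorff and second countable. Let $\Phi:D(G)\to D(H)$ be a morphism, not assumed continuous, with $\Phi|_R=\mathrm{id}$. If*
$$\Phi\big(\overline{\mathfrak m_xD(G)}\big)\subset\overline{\mathfrak m_xD(H)}\quad\text{for all }x,$$
*then $\Phi$ is induced by a smooth functor $G\to H$. Hence it is continuous as in Theorem B(2).*

**Theorem D.** *Let $A=D(G,\mathcal B)$.*

1. *If the anchor of the Lie algebroid is not identically zero, $S$ is discontinuous for every admissible topology. If it is zero, $S$ is continuous for the inductive topology.*
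2. *If $\dim M>0$, then $S$ is strongly continuous if and only if the anchor is zero and the saturation $s(t^{-1}K)$ of every compact $K\subset M$ is relatively compact.*

So for $\dim M>0$, the antipode of $\mathrm{Dirac}(M\rtimes\Lambda)$ is continuous exactly when the identity component of $\Lambda$ acts trivially and $K\Lambda$ is relatively compact for every compact $K$. It is discontinuous for the translation actions $S^1\rtimes S^1$ and $\mathbb R\rtimes\mathbb Z$. If $\dim M=0$, the strong topology comes from $\mathcal E'(G)$, and $S$ is continuous.

## 3. The fibres

The approximation by mollifiers and Riemann sums below follows an idea of [K, §3].

**Proposition 1.**

(a) *For any admissible topology, the continuous functionals on $A$ that vanish on $\mathfrak m_xA$ are exactly the maps $a\mapsto\langle a_x,F\rangle$ with $F\in C^\infty(G^x)$. Consequently*
$$\overline{\mathfrak m_xA}=\{a:a_x=0\},\qquad A(x)=\mathbb C[G^x],\qquad A(x)'=C^\infty(G^x).$$

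(b) *For the strong topology, the continuous $R$-linear maps $A\to R$ are exactly the maps $a\mapsto a(F)$ with $F\in C^\infty(G)$.*

*Proof.* (a) Let $\lambda$ be such a functional. If $f(x)=0$, then $f\delta_\sigma=f\cdot\chi\delta_\sigma\in\mathfrak m_xA$. So for $x\in\operatorname{dom}\sigma$ we have $\lambda(f\delta_\sigma)=f(x)\ell(\sigma)$, where $\ell(\sigma)$ depends only on the germ of $\sigma$ at $x$. We show that it is a smooth function of $\sigma(x)$ alone.

Take a box $V\times W$ with $x\in V$, and $f\in C_c^\infty(V)$ with $f(x)=1$. Locally in $w$, the map $w\mapsto f\delta_{\gamma_w}$ is smooth into the completion of some $D_L$. Indeed, by Taylor's formula its successive difference quotients converge, uniformly on bounded sets of test functions $\Theta$, to the operators $\Theta\mapsto f\,\partial_w^\alpha\Theta(\cdot,w)$. By (T2), $\lambda$ extends continuously to this completion. Hence $F(w):=\ell(\gamma_w)$ is smooth.

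Let $\sigma\in\mathcal B$ have $\sigma(x)$ in the box, and write $\sigma(y)=(y,u(y))$ near $x$. Take $f$ supported there and a standard mollifier $\rho_\eta$ on $\mathbb R^k$. For small $\eta$, the finite sums
$$a_{\eta,h}=\sum_{w\in h\mathbb Z^k}h^k\,f\cdot\rho_\eta(w-u(\cdot))\,\delta_{\gamma_w}$$
lie, together with $f\delta_\sigma$, in a fixed $D_L$. As $h\to0$,
$$a_{\eta,h}(\Theta)(y)\longrightarrow f(y)\int\rho_\eta(v)\,\Theta(y,u(y)+v)\,dv,$$
with $C^m$-error at most $C_{m,\eta}\,h\,\|\Theta\|_{C^{m+1}(L)}$. This limit differs from $(f\delta_\sigma)(\Theta)$ by at most $C_m\eta\|\Theta\|_{C^{m+1}(L)}$ in $C^m$. Therefore
$$\ell(\sigma)=\lim_{\eta\to0}\lim_{h\to0}\sum_w h^k\rho_\eta(w-u(x))F(w)=F(u(x)).$$
So $\lambda$ has the stated form. The converse is (T1). The consequences follow from the Hahn–Banach theorem, since smooth functions separate the points of $G^x$.

(b) Let $T:A\to R$ be continuous and $R$-linear. By (a), $T(a)(x)=\langle a_x,F\rangle$ for some function $F$ on $G$. In a box, $f(x)F(x,w)=T(f\delta_{\gamma_w})(x)$. As above, $w\mapsto T(f\delta_{\gamma_w})$ is smooth into $C^\infty(M)$, so $F$ is smooth. The converse is clear. ∎

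## 4. Grouplike families are smooth

**Proposition 2.** *Let $a\in D(G)$, and suppose that $a_x=\delta_{\tau(x)}$ for all $x$ in an open set $V$. Then $\tau:V\to G$ is smooth.*

For Hausdorff $G$ this is immediate, since $F\circ\tau=a(F)$ for every $F\in C^\infty(G)$. In general there are too few test functions, and terms centred at distinct points of one fibre can cancel in nearby fibres.

*Proof.* Fix $x_0\in V$. We repeatedly shrink a neighbourhood of $x_0$.

**Step 1: coincidence patterns.** Near $x_0$ write $a=\sum_{i\in I}f_i\delta_{\sigma_i}$, with every $\sigma_i$ defined at $x_0$. Put $c_i=f_i(x_0)$, and call $\sum_{i\in b}c_i$ the *weight* of a subset $b\subset I$. For a partition $P$ of $I$ let
$$O_P=\{x:\ \sigma_i(x)=\sigma_j(x)\iff i\sim_Pj\}.$$
Shrink the neighbourhood so that two things hold:

- every nonempty $O_P$ has $x_0$ in its closure;
- if a partial sum $\sum_{i\in b}f_i$ takes the value $0$ or $1$ somewhere, it takes that value at $x_0$.

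From now on consider only partitions with $O_P\ne\emptyset$. Each has one block of weight $1$, the *heavy* block, and its other blocks have weight $0$. On $O_P$ we have $\tau=\sigma_i$ for heavy $i$. Let $P_0$ be the partition with $x_0\in O_{P_0}$.

Since $M$ is Hausdorff, $i\sim_Pj$ implies $\bar\sigma_i(x_0)=\bar\sigma_j(x_0)$. So the set of $i$ with $\bar\sigma_i(x_0)=s(\tau(x_0))$ is a union of blocks of every $P$. Its weight is $1$, as $P_0$ shows, so it contains every heavy block. Discard the other indices, keeping the sets $O_P$.

After right translation by the inverse of a bisection through $\tau(x_0)$, we may assume that $\tau(x_0)=1_{x_0}$ and $\bar\sigma_i(x_0)=x_0$ for all $i$.

**Step 2: continuity.** The join $P\vee P_0$ has exactly one block of nonzero weight, and this block contains the heavy blocks of both $P$ and $P_0$. So there is a chain
$$i_1\sim_Pj_1\sim_{P_0}i_2\sim_P\cdots\sim_Pj_n\sim_{P_0}i_{n+1}$$
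with $i_1$ heavy for $P_0$ and $i_{n+1}$ heavy for $P$. Define a bisection near $x_0$ by
$$\omega_P=(\sigma_{i_1}\sigma_{j_1}^{-1})\cdots(\sigma_{i_n}\sigma_{j_n}^{-1})\,\sigma_{i_{n+1}}. \tag{4}$$
At $x_0$ the product telescopes to $1_{x_0}$. On $O_P$ every bracket is a unit, so $\omega_P=\tau$ there.

Thus $\tau(x)$ is always one of the finitely many points $\omega_P(x)$, each of which tends to $\tau(x_0)$. Since $x_0$ was arbitrary, $\tau$ is continuous.

The diagonal of a manifold is locally closed, so the sets $\{\sigma_i=\sigma_j\}$ have nowhere dense boundaries. Hence the interiors $O_P^\circ$ have dense union. Call $P$ *essential* if $x_0\in\overline{O_P^\circ}$. We will show that the $\omega_P$ with $P$ essential all have the same infinite jet at $x_0$.

**Step 3: groups of jets.** Let $\Gamma$ be the group of infinite jets at $x_0$ of bisections with $\bar\sigma(x_0)=x_0$. Let $J$ be the normal subgroup defined by $\sigma(x_0)=1_{x_0}$.

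A bisection representing an element of $\Gamma$ defines a local diffeomorphism of $G$ fixing $1_{x_0}$:
$$\operatorname{Ad}_\sigma(g)=\sigma(tg)^{-1}g\,\sigma(sg).$$
Let $C\subset\Gamma$ be the subgroup on which $\operatorname{Ad}_\sigma$ has the infinite jet of the identity at $1_{x_0}$. For $\sigma\in C$, restriction to the units shows that $\bar\sigma$ has the jet of the identity. The formula
$$\sigma^{-1}\nu\sigma=\operatorname{Ad}_\sigma\circ\,\nu\circ\bar\sigma^{-1}$$
then shows that $C$ commutes with $J$. So $Z=C\cap J$ is central in the group $CJ$.

*The group $Z$ is torsion-free.* Use coordinates $(x,v)$ near $1_{x_0}$ with $t(x,v)=x$ and unit section $v=0$. The fibre coordinate of a product is $v+v'+O(|v||v'|)$. A nontrivial element of $Z$ has the form $x\mapsto(x,\zeta(x))$, where the lowest nonzero Taylor term $\zeta_d$ has degree $d\geq1$. Its base map has the jet of the identity, so its $n$-th power has lowest term $n\zeta_d\neq0$.

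For essential $P$, let $N_P\subset\Gamma$ be the subgroup of jets of bisections equal to $1$ on $O_P^\circ$ near $x_0$. For such a bisection, $\operatorname{Ad}_\sigma$ is the identity on an open set with $1_{x_0}$ in its closure. Continuity of derivatives in a chart around $1_{x_0}$ gives
$$N_P\subset C,\qquad N_P\cap J=\{1\}.$$

If $i\sim_Pj$, then $\sigma_i\sigma_j^{-1}\in N_P$. Let $\ell$ be any function from $\Gamma$ to a complex vector space. Summing over the blocks of $P$ or of $P_0$, and using (4), we get
$$\sum_ic_i\,\ell(\sigma_i)=\begin{cases}\ell(\omega_P)&\text{if $\ell$ is constant on the cosets }N_P\sigma,\\ \ell(1)&\text{if $\ell$ is constant on the cosets of }J.\end{cases} \tag{5}$$

**Step 4: the jets agree.** Let $P,Q$ be essential. Apply (5), for both $P$ and $Q$, to the indicator function of $C\omega_P$. This gives $\omega_Q=z\omega_P$ with $z\in C$. Since $\omega_P,\omega_Q\in J$, we have $z\in Z$.

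By choosing coset representatives, construct a map $\mu:J\to Z$ with $\mu(z'v)=z'\mu(v)$ for $z'\in Z$. Since $N_PZ\cong N_P\times Z$, we can likewise construct $\mu_P:C\to Z$ with
$$\mu_P(1)=1,\qquad \mu_P(nz'u)=z'\mu_P(u)\quad(n\in N_P,\ z'\in Z,\ u\in C).$$
Define $\ell_P:\Gamma\to Z\otimes_{\mathbb Z}\mathbb C$ to be zero outside $CJ$, and put
$$\ell_P(uv)=\mu_P(u)\otimes1+\mu(v)\otimes1\qquad(u\in C,\ v\in J).$$
This is well defined, because the only ambiguity is $(u,v)\mapsto(uz',z'^{-1}v)$ with $z'\in Z$. Define $\ell_Q$ in the same way, with the same $\mu$.

The function $\ell_P$ is constant on the cosets $N_P\sigma$, and $\ell_Q$ on the cosets $N_Q\sigma$. The difference $\ell_P-\ell_Q$ is constant on the cosets of $J$ and vanishes at $1$. Three applications of (5) give
$$\mu(\omega_P)\otimes1=\sum_ic_i\ell_P(\sigma_i)=\sum_ic_i\ell_Q(\sigma_i)=\mu(\omega_Q)\otimes1.$$
Since $\mu(\omega_Q)=z\mu(\omega_P)$, we get $z\otimes1=0$. As $Z$ is torsion-free, $z=1$.

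**Step 5: smoothness.** Call a continuous map $u$ between open subsets of Euclidean spaces *tame* if the following holds near every point $x_0$. There are finitely many smooth maps $\omega_i$ with the same infinite jet at $x_0$, and open sets $O_i$ with dense union, such that $u=\omega_i$ on $O_i$. We have shown that $\tau$ is tame in charts.

Let $u$ be tame. By continuity, $u(x)\in\{\omega_i(x)\}_i$ near $x_0$. So $u$ is differentiable at $x_0$, with derivative $d\omega_i(x_0)$.

Take $x$ near $x_0$, with its own data $\omega_j',O_j'$. Then $x$ lies in the closure of some $O_i\cap O_j'$, and $\omega_i=\omega'_j$ on this open set. Hence
$$du(x)=d\omega_j'(x)=d\omega_i(x)$$
for some $i$. It follows that $du$ is continuous at $x_0$. So $du$ is continuous, and it is tame with data $d\omega_i,O_i$. By induction $u$ is smooth. ∎

## 5. One-parameter groups are smooth

The next result is a variant of theorems of Bochner–Montgomery [BM] and Chernoff–Marsden [CM]. We include a proof because $G$ may be non-Hausdorff. It combines Banach's category argument with the Bochner–Montgomery averaging trick.

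**Proposition 3.** *Let $(\beta_r)$ be a one-parameter group of smooth sections of $G$. Assume one of the following:*

1. *each curve $r\mapsto\beta_r(x)$ is continuous;*
2. *each such curve is Borel, and $G$ is Hausdorff and second countable.*

*Then $\beta$ is a flow.*

*Proof.* The maps $\Psi_r(g)=g\,\beta_r(sg)$ form a group of diffeomorphisms of $G$, and $\beta_{r+u}=\Psi_u\circ\beta_r$.

Fix $x_0$ and a neighbourhood basis of coordinate balls $V_n$ at $x_0$. Choose countably many compact subsets $L_j$ of charts whose interiors cover $\{\beta_r(x_0):r\in\mathbb R\}$. The sets
$$E_{n,j}=\{r:\beta_r(V_n)\subset L_j\}$$
cover $\mathbb R$. In case 1 they are closed, because $L_j\cap G^x$ is compact and hence closed in $G^x$. In case 2 they are Borel, because the condition can be tested on a countable dense subset of $V_n$. By Baire's theorem, one of them, $E=E_{n,j}$, is comeagre in an open interval $I$. Put $V=V_n$.

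In the chart containing $L_j$ we obtain a map
$$E\to C^\infty(V,\mathbb R^{\dim G}),\qquad r\mapsto\beta_r|_V.$$
This map is Borel. Indeed, the target is a separable Fréchet space, derivatives are limits of difference quotients, and the $C^m$-seminorms are countable suprema. So its restriction to some set $I'$ comeagre in $I$ is continuous [Ke, Theorem 8.38].

Let $r_i\to r$ in $\mathbb R$. By Baire's theorem there is $u$ such that $u+r\in I'$, and $u+r_i\in I'$ for all large $i$. Since $\beta_{r_i}=\Psi_{-u}\circ\beta_{u+r_i}$, each jet map $(r,x)\mapsto j^m\beta_r(x)$ is continuous on $\mathbb R\times V$. As $x_0$ was arbitrary, $\Psi_r(g)$ and all its $g$-derivatives are jointly continuous.

Now work in a chart around $g_0=1_{x_0}$. Let $\rho\ge0$ be a bump function of integral $1$, supported very near $0$, and put
$$\theta(g)=\int\rho(r)\Psi_r(g)\,dr.$$
This map is smooth, and its derivative at $g_0$ is close to the identity. So it is a local diffeomorphism at $g_0$. For $(u,g)$ near $(0,g_0)$,
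$$\theta(\Psi_u(g))=\int\rho(r-u)\Psi_r(g)\,dr$$
is smooth in $(u,g)$. Hence $\beta$ is smooth near $(0,x_0)$. The identity $\beta_r=\Psi_{r_0}\circ\beta_{r-r_0}$ gives smoothness near every $(r_0,x_0)$. ∎

## 6. Reconstruction and full faithfulness

### Proof of Theorem A

By Proposition 1, $A(x)$ is the coalgebra $\mathbb C[G^x]$, whose grouplike elements are the $\delta_g$. If $a_x=\delta_g$, then $\epsilon(af)(x)=f(sg)$, and $(ab)_x$ is the left translate of $b_{s(g)}$ by $g$. So the operations on $\operatorname{Sp}(A)$ are well defined, and $g\mapsto\delta_g$ is an isomorphism of groupoids. Identify the two groupoids.

Regular sections are smooth by Proposition 2. Since $A(x)'=C^\infty(G^x)$ and $G^x$ is Hausdorff, a regular one-parameter group satisfies condition 1 of Proposition 3. It is therefore a flow, and every plot is a smooth map to $G$.

Conversely, members of $\mathcal B$ and flows in $\mathcal B$ are regular. So every box is the restriction of a plot. The boxes form an atlas, and hence the plots define exactly the topology and the smooth functions of $G$. ∎

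### Proof of Theorem B(1)

For $y\in N$, the map $f\mapsto\Phi(f)(y)$ is a nonzero character of $R$, so it is evaluation at a point $p(y)$. Since $f\circ p\in R'$ for all $f\in R$, the map $p$ is smooth and proper.

We have $\Phi(\mathfrak m_{p(y)}A)\subset\mathfrak m_yA'$. By continuity and Proposition 1, $\Phi$ induces maps
$$\Phi_y:\mathbb C[G^{p(y)}]\to\mathbb C[H^y].$$
This also shows that descent to $\boxtimes$ is automatic. Each $\Phi_y$ is a coalgebra map, so $\Phi_y(\delta_g)=\delta_{\phi(y,g)}$ for a unique $\phi(y,g)\in H^y$. Thus $\Phi=\phi_*$.

Suppose $a_{p(y)}=\delta_g$. Evaluating $\Phi(af)=\Phi(a)\Phi(f)$ at $y$ gives $f(sg)=f(p(s\phi(y,g)))$ for all $f\in R$. This is the second identity in (3). The third follows in the same way from $\Phi(ab)=\Phi(a)\Phi(b)$. Units are preserved because $\Phi(f)=f\circ p$.

It remains to show that $\phi$ is smooth. For a section $\sigma$ put $(\phi_*\sigma)(y)=\phi(y,\sigma(p(y)))$. By (3), $\phi_*$ preserves products of sections, and
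$$\Phi(f\delta_\sigma)=(f\circ p)\,\delta_{\phi_*\sigma}. \tag{6}$$
Taking $f=1$ near a given point, Proposition 2 shows that $\phi_*\sigma$ is smooth for every $\sigma\in\mathcal B$.

For $F\in C^\infty(H^y)$, apply Proposition 1 to the functional $a\mapsto\langle(\Phi a)_y,F\rangle$. It shows that $F\circ\phi(y,\cdot)$ is smooth, so $\phi(y,\cdot)$ is continuous. By Proposition 3, $\phi_*$ therefore sends flows in $\mathcal B$ to flows.

A box (1) gives coordinates $(y,w)$ on $N\times_{p,t}G$. In these coordinates $\phi$ is
$$(y,w)\longmapsto\big((\phi_*\sigma)(\phi_*\beta^1_{w_1})\cdots(\phi_*\beta^k_{w_k})\big)(y), \tag{7}$$
which is smooth. ∎

### Seminorms for the strong topology

**Lemma 4.** *The strong topology is defined by the seminorms $\sum_{j\ge1}\|a\|_{K_j,m_j,B_j}$. Here $(K_j)$ is a locally finite sequence of compact subsets of $M$, the $m_j$ are arbitrary, and the $B_j\subset C^\infty(G)$ are bounded.*

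*Proof.* The LF topology of $R$ is defined by the seminorms $q=\sum_jC_j\|\cdot\|_{C^{m_j}(K_j)}$. Clearly $\sup_{F\in B}q(a(F))\le\sum_j\|a\|_{K_j,m_j,C_jB}$.

Conversely, since $C^\infty(G)$ is metrizable, there are $r_j>0$ such that $B=\bigcup_jr_jB_j$ is bounded. With $C_j=2^j/r_j$ we get $\sum_j\|a\|_{K_j,m_j,B_j}\le\sup_{F\in B}q(a(F))$. ∎

### Proof of Theorem B(2)

If $\sigma$ is a bisection, then $\phi_*\sigma$ is a bisection with inverse $\phi_*(\sigma^{-1})$. Formula (6) and the fibrewise definition show that $\phi_*$ is a morphism. Weak continuity follows from
$$\langle(\phi_*a)_y,F\rangle=\langle a_{p(y)},F\circ\phi(y,\cdot)\rangle.$$

For the other two topologies, let $U$ be a chart and $a\in D_L$ (inductive case), or let $U=G$ (strong case). The submanifold $N\times_{p,t}U$ is closed in $N\times U$. A tubular neighbourhood gives a continuous linear extension operator $\Theta\mapsto\tilde\Theta$ on smooth functions, and
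$$\langle a_{p(y)},\Theta(y,\cdot)\rangle=a\big(\tilde\Theta(y,\cdot)\big)(p(y)).$$
Let $K\subset N$ be compact and let $\Theta$ range over a bounded set. By the chain rule,
$$\big\|y\mapsto\langle a_{p(y)},\Theta(y,\cdot)\rangle\big\|_{C^m(K)}\le\|a\|_{p(K),m,B'}. \tag{8}$$
Here $B'$ is a multiple of the bounded set of all $y$-derivatives of order at most $m$ of the functions $\tilde\Theta(y,\cdot)$, $y\in K$.

In the strong case take $\Theta=F\circ\phi$. A proper map sends locally finite families to locally finite families, so (8) and Lemma 4 give continuity.

In the inductive case $N\times_{p,t}L$ is compact. Choose finitely many $\psi_i\in C_c^\infty(N\times_{p,t}U)$ with sum $1$ on this set, such that each $L_i=\phi(\operatorname{supp}\psi_i)$ lies in a chart of $H$. Inserting the factors $\psi_i(y,g)$ in the definition of $\phi_*$ writes $\phi_*|_{D_L}$ as a finite sum of maps $D_L\to D_{L_i}$. Each is continuous by (8) with $\Theta=\psi_i\cdot(F\circ\phi)$.

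Finally, by uniqueness, mutually inverse continuous morphisms give mutually inverse comorphisms. Then $p$ is a diffeomorphism, and $g\mapsto\phi(p^{-1}(tg),g)$ is an isomorphism of Lie groupoids. ∎

## 7. How much topology is needed

### Proof of Theorem C

The hypothesis provides the maps $\Phi_x$ used in the proof of Theorem B(1). As there, $\Phi$ is induced by a functor of abstract groupoids $\phi:G\to H$, and $\phi\circ\sigma$ is smooth for every bisection $\sigma$.

We show that $\phi$ is Borel on each box $V\times W$. Let $F=\Theta\circ\phi$ with $\Theta\in C_c^\infty(H,\mathbb R)$, and let $F^*$ be the upper semicontinuous envelope of $F$. Fix a unit vector $e\in\mathbb R^{\dim M}$. We claim that
$$F(x,w)=\lim_{n\to\infty}F^*(x+e/n,w). \tag{9}$$

Choose $(x_n,w_n)$ within distance $2^{-n}$ of $(x+e/n,w)$ such that
$$|F(x_n,w_n)-F^*(x+e/n,w)|<1/n.$$
Let $\chi$ be a bump function supported in the unit ball, with $\chi(0)=1$. For large $n_0$, the series
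$$u(y)=w+\sum_{n\ge n_0}(w_n-w)\,\chi\big(10n^2(y-x_n)\big)$$
has summands with disjoint supports and converges in $C^\infty$. We have $u(x_n)=w_n$, and $u-w$ is flat at $x$.

The graph of $u$ has the same $1$-jet at $x$ as $\gamma_w$, so it is a bisection near $x$. Therefore $F(x_n,w_n)\to F(x,w)$, which proves (9). So every such $F$ is Borel, and hence $\phi$ is Borel on the box.

By case 2 of Proposition 3, $\phi$ sends flows to flows. Formula (7) shows that $\phi$ is smooth. ∎

### Sharpness

*The base must have positive dimension.* A discontinuous automorphism of the Lie group $\mathbb R$ is a counterexample over a point.

*The target must be Hausdorff.* Let $G=\mathbb R\times\mathbb R$ be the trivial group bundle. Let $H$ be obtained from $\mathbb R\times\mathbb Q$, with $\mathbb Q$ discrete, by collapsing each fibre over $x\ne0$ to a point. Take a nonzero additive map $\pi:\mathbb R\to\mathbb Q$. The functor $(x,v)\mapsto[x,\pi(v)]$ sends bisections to bisections, so it induces a morphism that satisfies the closure condition. But it is discontinuous.

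*Without the topology, $D(G)$ does not determine $G$, even for compact transitive groupoids.* Let $M=\mathbb{RP}^2$ and $G=M\times M\times\{\pm1\}$. Let $H$ be the groupoid whose arrows are the bijections between the sets of orientations of two tangent planes of $M$. Then $H\cong(S^2\times S^2)/\pm$ is connected, while $G$ is not.

A bisection $\sigma$ of $G$ consists of an open embedding $\bar\sigma$ and a locally constant sign $e$. Let $\sigma'(x)\in H$ be $e(x)$ times the map on orientations induced by $(d_x\bar\sigma)^{-1}$. Then $\sigma\mapsto\sigma'$ is a bijection on bisections that preserves products and restrictions.

The set $\{\bar\sigma\ne\bar\tau\}\cup\operatorname{int}\{\bar\sigma=\bar\tau\}$ is open and dense in the common domain of $\sigma$ and $\tau$. On it, $\sigma(x)=\tau(x)$ if and only if $\sigma'(x)=\tau'(x)$. In a Hausdorff groupoid, a linear relation among generators, or among their tensor products, holds in every fibre as soon as it holds over a dense set.

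So $f\delta_\sigma\mapsto f\delta_{\sigma'}$ is a well-defined isomorphism $D(G)\to D(H)$. It preserves the product, $\Delta$, $\epsilon$ and $S$, although $G\not\cong H$.

## 8. Proof of Theorem D

**Nonzero anchor.** By richness there is a flow $\beta$ in $\mathcal B$ whose base flow $\bar\beta$ has nonzero velocity at some point $x_0$. Choose coordinates centred at $x_0$ in which $\bar\beta_r(x)=x+re_1$. Let $L$ be a compact neighbourhood of $1_{x_0}$ in a chart.

Suppose $S$ is continuous for an admissible topology. By (T1), $\lambda(a)=\epsilon(Sa)(x_0)$ is continuous. By (T2), $|\lambda|\le\|\cdot\|_{K,m,B}$ on $D_L$ for some seminorm (2).

Take $f$ supported in the open unit ball with $f(0)=1$. Put $f_h(x)=f(x/h)$ and
$$a_h=\sum_{j=0}^{m+1}(-1)^j\binom{m+1}{j}f_h\,\delta_{\beta_{jh}}.$$
For small $h$ this lies in $D_L$. The function $a_h(F)$ is $f_h$ times an $(m+1)$-st difference of $r\mapsto F\circ\beta_r$. Hence
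$$\|a_h\|_{K,m,B}=O(h^{-m})\,O(h^{m+1})\to0.$$
On the other hand,
$$\lambda(a_h)=\sum_{j=0}^{m+1}(-1)^j\binom{m+1}{j}f(-je_1)=1.$$
This is a contradiction.

**Zero anchor.** By left translation, $ds$ vanishes on $\ker dt$ everywhere. So $G$ is covered by open sets on which $s=\theta\circ t$, with $\theta$ a diffeomorphism between open subsets of $M$. Write $\check F(g)=F(g^{-1})$. Let $(\psi_i)_{i\ge1}$ be a compactly supported, locally finite partition of unity subordinate to such sets, on a chart $U$ or, in the strong case, on $G$. Then
$$(Sa)(F)=\sum_ia(\psi_i\check F)\circ\theta_i^{-1}, \tag{10}$$
where the $i$-th term is supported in $s(\operatorname{supp}\psi_i)$.

On $D_L$ only finitely many terms occur, so $S:D_L\to D_{L^{-1}}$ is continuous. This proves part 1.

Now assume also that saturations of compact sets are relatively compact. For compact $K$, let $K'$ be the closure of its saturation. By the chain rule, the $i$-th term of (10) has $C^m(K)$-norm at most $C_i\|a(\psi_i\check F)\|_{C^m(K')}$. For bounded $B\subset C^\infty(G)$, the set
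$$B'=\{2^iC_i\psi_i\check F:i\ge1,\ F\in B\}$$
is bounded, by local finiteness. Hence $\|Sa\|_{K,m,B}\le\|a\|_{K',m,B'}$.

If $(K_j)$ is locally finite, so is $(K_j')$. Indeed, $K_j'$ meets a relatively compact open set $O$ only if $K_j$ meets the saturation of $O$, which is relatively compact. Lemma 4 now gives strong continuity.

**Necessity of the saturation condition.** Suppose $\dim M>0$ and the saturation of a compact set $K$ is not relatively compact. Choose arrows $g_n$ with $t(g_n)\in K$ such that $y_n=s(g_n)$ leaves every compact set. Then
$$q(f)=\sum_n|j^nf(y_n)|$$
is a continuous seminorm on $R$.

If $S$ is strongly continuous, so is $q\circ\epsilon\circ S$. Fix a compact neighbourhood $K_1$ of $K$. By Lemma 4 there are $m$ and $B$ such that $q(\epsilon Sa)\le\|a\|_{K_1,m,B}$ for all $a$ supported over $K_1$.

Choose $n>m$ and $\sigma\in\mathcal B$ through $g_n$. For all $f$ supported in a fixed small neighbourhood of $t(g_n)$, taking $a=f\delta_\sigma$ gives
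$$|j^n(f\circ\bar\sigma^{-1})(y_n)|\le C\|f\|_{C^m}.$$
In positive dimension the $C^m$-norm does not control derivatives of order $n>m$. This contradiction completes the proof. ∎

**Remark.** For $\mathbb R\rtimes\mathbb Z$ the inductive topology is the LF topology, so Theorem D shows that the strong and LF topologies differ. This corrects Proposition 3.5(b) in the March 2023 version of [K], whose proof treats a convergent net as bounded. Neither the main theorem of [K] nor the present paper depends on that statement.
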